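\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title[Zeros of odd period polynomials]{An elementary proof that the nontrivial zeros of odd period polynomials lie on the unit circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Conrey, Farmer and Imamo\u{g}lu on the zeros of the odd period polynomial of a Hecke cusp form. It covers every weight, and uses neither Deligne's theorem, nor estimates for $L$-values, nor machine computation.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma=\PSL(2,\Z)$ act on the upper half-plane $\HH$, and write $\mathcal S_k(\Gamma)$ for its cusp forms of even weight $k=w+2$. In 1970 F.~K.~C.~Rankin and Swinnerton-Dyer \cite{RS} showed that the zeros of the Eisenstein series of $\Gamma$ in the standard fundamental domain have modulus one. Their argument is very short. Along the unit circle the series is, up to a phase, a real function with a dominant oscillating term, and its sign changes account for all the zeros. The method was later applied to Poincar\'e series by R.~A.~Rankin \cite{R} and to weakly holomorphic forms by Duke and Jenkins \cite{DJ}.

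The purpose of this note is to treat odd period polynomials in the same way. For $f(z)=\sum_{n\ge1}a(n)e^{2\pi inz}\in\mathcal S_k(\Gamma)$, with $L$-function $L_f(s)=\sum_{n\ge1}a(n)n^{-s}$, the odd period polynomial is
\begin{equation}\label{eq:def}
r_f^-(X)=\sum_{\substack{1\le n\le w-1\\ n\ \mathrm{odd}}}(-1)^{\frac{n-1}2}\binom wn\, n!\,(2\pi)^{-n-1}L_f(n+1)X^{w-n}.
\end{equation}
We give a new proof of the following result.

\begin{theorem}[Conrey, Farmer and Imamo\u{g}lu \cite{CFI}]\label{thm:main}
Let $f\in\mathcal S_k(\Gamma)$ be a Hecke eigenform. Then $0,\pm\frac12,\pm2$ are simple zeros of $r_f^-$, the points $\pm1$ are double zeros, and every other zero has modulus one.
\end{theorem}

The proof in \cite{CFI} cuts a multiple of \eqref{eq:def} into two halves, $q(X)+X^wq(1/X)$, and shows that $q(X)$ is close to $\sin2\pi X$ when $k\ge80$. This step needs Deligne's theorem and a bound for the central $L$-value. The zeros are then counted with the help of Rouch\'e's theorem and a computer plot of $\sin2\pi z-\sin(2\pi/z)$ in an annulus, and the eigenforms of smaller weight are checked numerically. Ko, Mackenzie and Xue \cite[Section 2]{KMX} simplified the large weight argument, and their method is described and extended to higher level in \cite{KMRX}. It replaces the annulus by a count of sign changes, but keeps the approximation of $q$ by the sine. For the full period polynomial, see El-Guindy and Raji \cite{ER} and Jin, Ma, Ono and Soundararajan \cite{JMOS}; the latter paper also counts sign changes.

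Here we cut the period integral instead of the polynomial, at a point which moves with the variable. For $0<\theta<\pi$ this gives an exact formula: up to a nonzero constant factor, $e^{-iw\theta/2}r_f^-(e^{i\theta})$ equals
\begin{equation}\label{eq:T}
T(\theta):=\sum_{n\ge1}\frac{a(n)}{n^{k-1}}\,e^{-nt}\Big(E(2nt)\sin(\alpha+n\beta)+2\cos\alpha\,\sin n\beta\Big),
\end{equation}
where
\begin{equation}\label{eq:notation}
E(u)=\sum_{j=1}^w\frac{u^j}{j!},\qquad \alpha=\frac{w\theta}2,\qquad \beta=2\pi\cos\theta,\qquad t=2\pi\sin\theta.
\end{equation}
Wherever $\sin(\alpha+\beta)=\pm1$, the first term of \eqref{eq:T} outweighs all the others together. This holds for every $k\ge16$, that is, in every weight in which there is a nontrivial zero to find, and the trivial bound for Hecke eigenvalues is enough to prove it. The only numerical work is to evaluate and add seven rational numbers, which depend neither on $f$ nor on $k$. The argument also shows that the nontrivial zeros are simple, and places each of them in an arc depending only on the weight.

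Several of the ingredients are old. The integrals $I(z,z)$ and $I(-\bar z,-z)$ below are the holomorphic and non-holomorphic Eichler integrals of $f$, whose transformation laws are classical (see for instance \cite{BGKO}). The function $G$ that we build from them plays the part of the polynomial $q$ of \cite{CFI}, and phases of the shape $\alpha+\beta$ occur in \cite{R} and \cite{DJ}. What this note adds is the use of the two Eichler integrals together on the unit circle, and the termwise comparison in Lemma~\ref{lem:compare}.

\section{Period polynomials and Eichler integrals}

Fix a Hecke eigenform $f\in\mathcal S_k(\Gamma)$, scaled so that $a(1)=1$. We take the following standard facts from \cite[Chapter VII]{S}. Either $k=12$ or $k\ge16$. The function $y^{k/2}|f(x+iy)|$ is bounded on $\HH$, and $a(n)=O(n^{k/2})$. The $a(n)$ are real, and they are the Hecke eigenvalues:
\begin{equation}\label{eq:hecke}
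a(n)f(z)=n^{k-1}\sum_{d\mid n}d^{-k}\sum_{m=0}^{d-1}f\Big(\frac{nz}{d^2}+\frac md\Big).
\end{equation}

Expanding $(\tau-X)^w$ and using $\int_0^{i\infty}f(\tau)\tau^n\,d\tau=i^{n+1}n!\,(2\pi)^{-n-1}L_f(n+1)$, we see that $r_f^-$ is the odd part of
$$r_f(X)=\int_0^{i\infty}f(\tau)(\tau-X)^w\,d\tau.$$
Put
$$c=\frac{(-2\pi i)^{w+1}}{w!},\qquad p(X)=-ic\,r_f^-(X),\qquad b(n)=\frac{a(n)}{n^{k-1}}.$$
Thus $p$ is an odd polynomial of degree at most $w-1$. With $E$ as in \eqref{eq:notation}, define for $y\ge0$
\begin{equation}\label{eq:G}
G(x+iy)=\sum_{n\ge1}b(n)e^{-2\pi ny}\Big(\sin2\pi nx+\frac i2\,e^{-2\pi inx}E(4\pi ny)\Big).
\end{equation}
Since $\sum|b(n)|<\infty$ and $0\le E(2u)\le2^we^u$ for $u\ge0$, the series converges uniformly. Hence $G$ is continuous on $\HH\cup\R$.

\begin{lemma}\label{lem:identity}
For every nonzero $z\in\HH\cup\R$,
\begin{equation}\label{eq:identity}
p(z)=G(z)-z^wG(-1/z).
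\end{equation}
In particular, $e^{-iw\theta/2}p(e^{i\theta})=T(\theta)$ for $0<\theta<\pi$.
\end{lemma}

\begin{proof}
For $z\in\HH$ and $X\in\C$ let
$$I(z,X)=c\int_z^{i\infty}f(\tau)(\tau-X)^w\,d\tau.$$
The derivative of $e^{2\pi in\tau}\big(1+E(2\pi in(X-\tau))\big)$ with respect to $\tau$ is $-c\,n^{w+1}e^{2\pi in\tau}(\tau-X)^w$. Integrating term by term, we get
$$I(z,X)=\sum_{n\ge1}b(n)e^{2\pi inz}\big(1+E(2\pi in(X-z))\big),$$
and therefore
\begin{equation}\label{eq:GI}
I(z,z)-I(-\bar z,-z)=2i\,G(z).
\end{equation}
Now cut the path from $0$ to $i\infty$ at $z$, and substitute $\tau\mapsto-1/\tau$ in the piece from $0$ to $z$. As $f(-1/\tau)=\tau^kf(\tau)$, we obtain for $X\ne0$
$$c\,r_f(X)=I(z,X)-X^wI(-1/z,-1/X).$$
Apply this to the pairs $(z,z)$ and $(-\bar z,-z)$, and subtract. The left side becomes $2c\,r_f^-(z)=2i\,p(z)$. By \eqref{eq:GI} at $z$ and at $-1/z$, the right side becomes $2i\,G(z)-2i\,z^wG(-1/z)$. This proves \eqref{eq:identity} on $\HH$, and it extends to real $z\ne0$ by continuity.

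If $z=e^{i\theta}=x+iy$, then $-1/z=-x+iy$, so that
$$e^{-i\alpha}p(z)=e^{-i\alpha}G(x+iy)-e^{i\alpha}G(-x+iy).$$
Inserting \eqref{eq:G}, with $2\pi x=\beta$ and $2\pi y=t$, gives the series \eqref{eq:T}.
\end{proof}

On the real line, the same identity displays the nine trivial zeros.

\begin{lemma}\label{lem:trivial}
The polynomial $p$ vanishes at $0,\pm\frac12,\pm2$, and vanishes to order at least two at $\pm1$.
\end{lemma}

\begin{proof}
For real $x$, the function $G(x)=\sum b(n)\sin2\pi nx$ is odd and vanishes on $\frac12\Z$. So $p(x)=G(x)+x^wG(1/x)$ vanishes when both $x$ and $1/x$ lie in $\frac12\Z$, that is, at $\pm\frac12,\pm1,\pm2$. The same formula shows that $p(x)=x^wp(1/x)$, whence $2p'(1)=wp(1)=0$. Since $p$ is odd, we also have $p'(-1)=0$ and $p(0)=0$.
\end{proof}

The other zeros will come from sign changes of $T$. We begin by comparing the $n$th term of \eqref{eq:T} with the first.

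\begin{lemma}\label{lem:compare}
For $n\ge2$ let
$$C_n=\frac{(2n)^w}{(n+1)^w-(n-1)^w}.$$
Then $n\le C_n$, and $e^{-nt}E(2nt)\le C_n\,e^{-t}E(2t)$ for all $t\ge0$.
\end{lemma}

\begin{proof}
The numbers $D_j=(n+1)^j-(n-1)^j$ satisfy $D_{j+1}=(n+1)D_j+2(n-1)^j$. For $j\ge1$ this gives $D_j\ge2(n-1)^{j-1}$, and then
\begin{equation}\label{eq:D}
(n+1)D_j\le D_{j+1}\le2nD_j.
\end{equation}
Hence $(2n)^j/D_j$ is nondecreasing in $j$. It equals $n$ at $j=1$ and $C_n$ at $j=w$, so $n\le C_n$.

The Taylor coefficients of $e^{(n-1)t}E(2t)$ are nonnegative, and up to degree $w$ they agree with those of $e^{(n-1)t}(e^{2t}-1)=\sum_{j\ge1}D_jt^j/j!$. Therefore
\[
E(2nt)=\sum_{j=1}^w(2n)^j\frac{t^j}{j!}\le C_n\sum_{j=1}^wD_j\frac{t^j}{j!}\le C_n\,e^{(n-1)t}E(2t).\qedhere
\]
\end{proof}

Next we recall the trivial bound for Hecke eigenvalues, with its well-known proof (compare \cite{K}). As usual, $\sigma(n)=\sum_{d\mid n}d$.

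\begin{lemma}\label{lem:hecke}
For all $n\ge1$ we have $|b(n)|\le\sigma(n)n^{-k/2}$.
\end{lemma}

\begin{proof}
Let $B>0$ be the supremum of $y^{k/2}|f(z)|$ over $z=x+iy\in\HH$. The double sum in \eqref{eq:hecke} has $\sigma(n)$ terms, each of modulus at most $d^{-k}B(ny/d^2)^{-k/2}=B(ny)^{-k/2}$. Multiplying \eqref{eq:hecke} by $y^{k/2}$ and taking the supremum gives $|a(n)|B\le\sigma(n)n^{k/2-1}B$.
\end{proof}

\begin{lemma}\label{lem:sum}
If $k\ge16$, then $\sum_{n\ge2}|b(n)|\,C_n<1$.
\end{lemma}

\begin{proof}
Since $2\sqrt n\le n+1$, the first inequality in \eqref{eq:D} shows that $(2\sqrt n)^j/D_j$ is nonincreasing in $j$. As $w\ge14$, Lemma~\ref{lem:hecke} gives
$$|b(n)|\,C_n\le\frac{\sigma(n)}n\cdot\frac{(2\sqrt n)^w}{D_w}\le\frac{4^7\,\sigma(n)\,n^6}{(n+1)^{14}-(n-1)^{14}}=:u_n.$$
The first seven values, rounded up, are
$$
\begin{array}{c|ccccccc}
n&2&3&4&5&6&7&8\\ \hline
\lceil1000\,u_n\rceil&658&178&78&20&14&4&3
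\end{array}
$$
so $u_2+\dots+u_8\le0.955$. For the remaining terms we use $\sigma(n)\le n^2$ and $(n+1)^{14}-(n-1)^{14}\ge28n^{13}$, which give
$$\sum_{n\ge9}u_n\le\frac{4^7}{28}\int_8^\infty\frac{dx}{x^5}=\frac1{28}<0.036.$$
The total is less than $0.991$.
\end{proof}

We can now find the nontrivial zeros.

\begin{theorem}\label{thm:arcs}
Let $k\ge16$ and $\Phi(\theta)=\frac w2\theta+2\pi\cos\theta$. For each integer $j$ with $3\le j\le\frac w2-3$ there is a $\theta\in(0,\pi)$ such that
$$p(e^{i\theta})=0\qquad\text{and}\qquad|\Phi(\theta)-j\pi|<\frac\pi2.$$
\end{theorem}

\begin{proof}
Since $w/2\ge7>2\pi$, the function $\Phi=\alpha+\beta$ increases strictly on $[0,\pi]$, from $2\pi$ to $(\frac w2-2)\pi$. For $2\le j\le\frac w2-3$ define $\theta_j\in(0,\pi)$ by $\Phi(\theta_j)=(j+\frac12)\pi$.

At $\theta=\theta_j$ we have $\sin(\alpha+\beta)=(-1)^j$ and $\cos\alpha=(-1)^j\sin\beta$. So the first term of \eqref{eq:T} is $(-1)^jM$, where
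$$M=e^{-t}\big(E(2t)+2\sin^2\beta\big)>0.$$
By the inequality $|\sin n\beta|\le n|\sin\beta|$ and Lemma~\ref{lem:compare}, the term of index $n\ge2$ has modulus at most
$$|b(n)|\,e^{-nt}\big(E(2nt)+2n\sin^2\beta\big)\le|b(n)|\,C_nM.$$
Lemma~\ref{lem:sum} now gives $(-1)^jT(\theta_j)>0$. The function $T(\theta)=e^{-iw\theta/2}p(e^{i\theta})$ is continuous, and it is real by \eqref{eq:T}. Hence it vanishes in $(\theta_{j-1},\theta_j)$ for $3\le j\le\frac w2-3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The polynomial $p$ is not identically zero. Indeed, $|b(n)|\le n^{-4}$ by Lemma~\ref{lem:hecke}, and $G(-4)=0$, so
$$p(\tfrac14)=G(\tfrac14)\ge1-\sum_{n\ge2}n^{-4}>0.$$
It has at least $\frac w2-5$ distinct zeros on the open upper half of the unit circle: for $k\ge16$ this is Theorem~\ref{thm:arcs}, and for $k=12$ the number is $0$. Since $p$ is odd, it has at least $w-10$ distinct non-real zeros on the unit circle. Lemma~\ref{lem:trivial} supplies nine real zeros, counted with multiplicity. These add up to $w-1\ge\deg p$. So there are no further zeros, and none of the multiplicities can be larger than we have counted.
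\end{proof}

\end{document}
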